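\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Centralizers of finite rank transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the centralizer of an ergodic transformation of rank $r$ has an abelian subgroup of index at most $r$. Conversely, every countable group with such a subgroup embeds in the centralizer of a weakly mixing transformation of rank at most $r$. We also solve the corresponding problem for spectral multiplicity. A countable group embeds in the centralizer of an ergodic transformation of multiplicity at most $m$ exactly when its irreducible unitary representations all have dimension at most $m$.
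\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two questions about commuting transformations}

Let $T$ be an ergodic, invertible, measure-preserving transformation of a standard atomless probability space $(X,\mu)$. Its \emph{centralizer} $C(T)$ is the group of invertible measure-preserving transformations that commute with it. Every countable group embeds in the centralizer of some Bernoulli shift. We ask which groups remain possible when one bounds the rank of $T$, and which remain possible when one bounds its spectral multiplicity.

\subsubsection{Finite rank}

A transformation has rank at most $r$ if every measurable set can be approximated using $r$ Rokhlin towers. Ergodic interval exchanges and primitive substitution systems have finite rank; see the survey \cite{Ferenczi}.

King's weak closure theorem \cite{King1} says that if $T$ has rank one, then $C(T)$ is the weak closure of the powers of $T$. In particular $C(T)$ is abelian. In higher rank there is a structure theory under mixing assumptions, due to King and Thouvenot \cite{King2, KingThouvenot}. For example, if $T$ is mixing and has finite rank, then its powers have finite index in $C(T)$. Without such assumptions the powers no longer control the centralizer. Kwiatkowski and Lacroix \cite{KL2} showed that in each rank $r\geq 2$ their weak closure can have any index in $C(T)$, finite or infinite.

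These results leave open the algebraic structure of $C(T)$ for a general $T$ of rank $r$. Must it be virtually abelian? Exactly which countable groups can it contain?

\subsubsection{Finite spectral multiplicity}

Spectral multiplicity is at most rank \cite{Chacon}, and it can be much smaller \cite{KL1}. It is classical that simple spectrum forces $C(T)$ to be abelian. For higher multiplicity, the closest earlier work known to us is that of Robinson \cite{Robinson} on extensions by a compact group $K$. He showed that the multiplicity of such an extension is at least the dimension of each irreducible representation of $K$, and he studied cases of equality. One would like a statement of this kind for arbitrary subgroups of $C(T)$, together with a general converse.

We answer both questions completely.

\subsection{Main results}

Write $\rk(T)$ for the rank of $T$, $m(T)$ for its maximal spectral multiplicity, and $\beta(T)$ for its covering number, also called its local rank. The definitions are recalled in Section \ref{secprelim}. One always has $\beta(T)\geq 1/\rk(T)$.

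For a group $G$, let $a(G)$ be the least index of an abelian subgroup. Let $d(G)$ be the supremum of the dimensions of the irreducible unitary representations of $G$ as a discrete group. Both take values in $\{1,2,\ldots,\infty\}$.

\begin{theorem}\label{thmrank}
If $T$ is ergodic and $\beta(T)>0$, then $C(T)$ has an abelian subgroup of index at most $1/\beta(T)$. In particular, $a(C(T))\leq \rk(T)$.
\end{theorem}

An ergodic exchange of $\ell$ intervals has rank at most $\ell$ (see \cite{Ferenczi}), which gives the following.

\begin{corollary}
The measure-theoretic centralizer of an ergodic exchange of $\ell$ intervals has an abelian subgroup of index at most $\ell$.
\end{corollary}

The spectral counterpart of Theorem \ref{thmrank} has a short proof by polynomial identities.

\begin{theorem}\label{thmmult}
If $T$ is ergodic and $m(T)<\infty$, then $d(\Lambda)\leq m(T)$ for every subgroup $\Lambda$ of $C(T)$. Moreover, $C(T)$ has an abelian subgroup whose index is bounded in terms of $m(T)$.
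\end{theorem}

There are no other restrictions on countable subgroups.

\begin{theorem}\label{thmclass}
Let $\Lambda$ be a countable group and let $n\geq 1$.
\begin{enumerate}
\item[(a)] $\Lambda$ embeds in $C(T)$ for some ergodic $T$ with $\rk(T)\leq n$ iff $a(\Lambda)\leq n$.
\item[(b)] $\Lambda$ embeds in $C(T)$ for some ergodic $T$ with $m(T)\leq n$ iff $d(\Lambda)\leq n$.
\item[(c)] $\Lambda$ embeds in $C(T)$ for some ergodic $T$ whose multiplicity function is finite almost everywhere iff the finite-dimensional unitary representations of $\Lambda$ separate its points.
\end{enumerate}
In {\rm (a)} and {\rm (b)} one can take $T$ to be weakly mixing.
\end{theorem}

For parts (b) and (c) we show that Robinson's lower bound is attained for every compact group.

\begin{theorem}\label{thmcompact}
For every compact metrizable group $K$ there is an ergodic $K$-extension of a rotation whose essential spectral multiplicities are exactly the dimensions of the continuous irreducible representations of $K$.
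\end{theorem}

\subsection{Rank and multiplicity in generic actions}

A well-known way to produce transformations with prescribed spectral behavior is to take one element of a generic action of a larger group; see Ageev \cite{Ageev}. Our results compute three invariants of such an element when the group is a direct product.

\begin{theorem}\label{thmgeneric}
Let $\Lambda$ be a countable virtually abelian group. In a generic measure-preserving action of $\Z\times\Lambda$, the generator of $\Z$ acts by a weakly mixing transformation $T$ with
$$\rk(T)=a(\Lambda),\qquad \beta(T)=1/a(\Lambda),\qquad m(T)=d(\Lambda).$$
\end{theorem}

For the alternating group $A_5$ we get multiplicity $5$ and rank $12$. Thus the bound in Theorem \ref{thmrank} does not follow from the inequality $m(T)\leq\rk(T)$.

\subsection{Organization and terminology}

Section \ref{secprelim} collects definitions and standard facts. In Section \ref{secrestrict} we prove Theorems \ref{thmrank} and \ref{thmmult}. Section \ref{secrealize} contains the constructions and the proofs of the remaining theorems.

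Unless another model is specified, $X=[0,1]$ and $\mu$ is Lebesgue measure. Transformations that agree almost everywhere are identified, and the group $\Aut(X,\mu)$ carries the weak topology. The Koopman operator of $T$ is $U_Tf=f\circ T$, acting on all of $L^2(\mu)$. The unit circle is denoted by $\T$ and is written multiplicatively. Compact groups carry their Haar probability measures.

\section{Rank, multiplicity, and generic actions}\label{secprelim}

\subsection{Overview}

In Section \ref{sectowers} we define rank and covering number. In Section \ref{seccyclic} we express multiplicity as an approximation property. Upper bounds on rank and on multiplicity turn out to be $G_\delta$ conditions. In Section \ref{secbaire} we use this to pass from a single example to a generic action.

\subsection{Towers}\label{sectowers}

A \emph{tower} for $T$ is a pair $\tau=(B,h)$ such that $\mu(B)>0$ and the \emph{levels} $B,TB,\ldots,T^{h-1}B$ are disjoint. We write $|\tau|$ for the union of the levels. For $f\in L^1(\mu)$, let $e(f,\tau)$ be the infimum of $\int_{|\tau|}|f-g|\,d\mu$ over all $g$ that are constant on each level.

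\begin{definition}
Let $T\in\Aut(X,\mu)$, not necessarily ergodic.
\begin{enumerate}
\item[(a)] $\rk(T)\leq r$ if for every finite family of measurable sets and every $\epsilon>0$ there are at most $r$ disjoint towers such that each set in the family differs from some union of their levels by a set of measure less than $\epsilon$.
\item[(b)] A sequence of towers $(\tau_n)$ is \emph{approximating} if $\mu(|\tau_n|)$ converges and $e(f,\tau_n)\to0$ for every $f\in L^1(\mu)$.
\item[(c)] The \emph{covering number} $\beta(T)$ is the supremum of $\lim_n\mu(|\tau_n|)$ over all approximating sequences.
\end{enumerate}
\end{definition}

Remarks:
\begin{enumerate}
\item We have $\beta(T)\geq1/\rk(T)$. Indeed, take a dense sequence of measurable sets that begins with $X$. Apply (a) to its first $n$ terms with $\epsilon=1/n$, keep the largest tower, and pass to a subsequence.
\item If $(\tau_n)$ is approximating and $\lim\mu(|\tau_n|)>0$, then the heights tend to infinity. This is because the function $f(x)=x$ satisfies $e(f,\tau)\geq\mu(|\tau|)^2/(4h)$ for every tower $\tau$ of height $h$.
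\item The set $\{T:\rk(T)\leq r\}$ is $G_\delta$. It is enough to check that the condition in (a) is open for a fixed family and a fixed $\epsilon$. If $T'$ is close to $T$, replace each base $B$ by $\bigcap_{0\leq i<h}(T')^{-i}T^iB$. The resulting $T'$-levels are contained in the old levels and nearly fill them.
\end{enumerate}

\subsection{Cyclic subspaces}\label{seccyclic}

Let $U$ be a unitary operator on a separable Hilbert space $H$. A subspace is \emph{$n$-generated} if it is the closed span of $\{U^kv_i:k\in\Z,\ 1\leq i\leq n\}$ for some vectors $v_1,\ldots,v_n$. It is \emph{cyclic} if it is $1$-generated. By the spectral theorem, $U$ has multiplicity at most $n$ iff $H$ is $n$-generated. The following criterion is standard (compare \cite{Chacon}).

\begin{lemma}\label{lemcyclic}
The operator $U$ has multiplicity at most $n$ iff for every finite $\mathcal F\subseteq H$ and every $\epsilon>0$ there is an $n$-generated subspace $W$ with $\dist(f,W)<\epsilon$ for all $f\in\mathcal F$.
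\end{lemma}

\begin{proof}
One direction is trivial. Suppose the multiplicity exceeds $n$. Then $H$ has a reducing subspace $H_0\cong L^2(\sigma;\C^{n+1})$ on which $U$ is multiplication by $z$, where $\sigma$ is a probability measure on $\T$. Let $W$ be $n$-generated. There are subspaces $W_z\subseteq\C^{n+1}$ of dimension at most $n$ such that the projection to $H_0$ of any element of $W$ takes its value at almost every $z$ in $W_z$. Regard the standard basis vectors $e_0,\ldots,e_n$ as constant functions. Then
$$\sum_j\dist(e_j,W)^2\geq\int\sum_j\dist(e_j,W_z)^2\,d\sigma(z)\geq1. \qedhere$$
\end{proof}

For fixed $\mathcal F$ and $\epsilon$ the condition in the lemma is open in the strong operator topology. It suffices to test countably many pairs $(\mathcal F,\epsilon)$. Hence $\{T:m(T)\leq n\}$ is $G_\delta$.

\subsection{From one example to a generic action}\label{secbaire}

The measure-preserving actions of a countable group $\Gamma$ form a closed subset of $\Aut(X,\mu)^\Gamma$, and so a Polish space. If $\Gamma$ is infinite and amenable, then the conjugacy class of every free ergodic action is dense in this space (Foreman and Weiss \cite{ForemanWeiss}; see also \cite[Section 13]{Kechris}). Given an action of $\Z\times\Lambda$, we always write $T$ for the transformation by which the generator of $\Z$ acts.

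\begin{proposition}\label{propbaire}
Let $\Lambda$ be a countable amenable group.
\begin{enumerate}
\item[(a)] A generic action of $\Z\times\Lambda$ is faithful and has $T$ weakly mixing.
\item[(b)] If some free ergodic action of $\Z\times\Lambda$ has $\rk(T)\leq n$, then so does a generic action. The same holds for the condition $m(T)\leq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of these conditions is conjugacy invariant and $G_\delta$; for weak mixing this is due to Halmos \cite{Halmos}. So each is generic as soon as one free ergodic action satisfies it. For (a), use a Bernoulli shift of $\Z\times\Lambda$.
\end{proof}

\section{Restrictions on the centralizer}\label{secrestrict}

Think of a tower in an approximating sequence as a long word whose letters are the levels. If $R\in C(T)$ moves the tower so that it overlaps itself, then this word has an approximate period, twisted by $R$. We will show that twisted periods obey a version of the periodicity lemma of Fine and Wilf \cite{FineWilf}. Theorem \ref{thmrank} then follows by counting the translates of the tower that cover a typical point.

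\subsection{Periods of a tower}

\subsubsection{The setup}

Fix an ergodic $T$ and an approximating sequence $\tau_n=(B_n,h_n)$ with $\mu(|\tau_n|)\to\beta>0$. Fix also a nonprincipal ultrafilter on $\N$. Until the end of Section \ref{secproofrank}, all limits in $n$ are taken along this ultrafilter.

Define the \emph{position} of $x$ by $p_n(x)=i/h_n$ if $x\in T^iB_n$ with $0\leq i<h_n$, and $p_n(x)=*$ if $x\notin|\tau_n|$. For an interval $I\subseteq[0,1]$, let $D_n(I)=p_n^{-1}(I)$.

Each level has measure at most $1/h_n$, and $h_n\to\infty$. So if $k_n/h_n\to t$ and both $I$ and $I+t$ lie in $[0,1]$, then
\begin{equation}\label{eqshift}
\mu\bigl(T^{k_n}D_n(I)\,\triangle\,D_n(I+t)\bigr)\to0.
\end{equation}
Taking $k_n=1$, we see that the weak limit in $L^2$ of the indicator functions of $D_n(I)$ is $T$-invariant. By ergodicity it is constant, so
\begin{equation}\label{eqequi}
\int_{D_n(I)}f\,d\mu\to\beta|I|\int f\,d\mu\qquad(f\in L^2(\mu)).
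\end{equation}

\begin{definition}
Let $R\in C(T)$.
\begin{enumerate}
\item[(a)] A sequence of integers $(k_n)$ \emph{imitates $R$ on $I$} if $\int_{D_n(I)}|T^{k_n}x-Rx|\,d\mu(x)\to0$.
\item[(b)] For $|t|<1$, the pair $(R,t)$ is a \emph{period} if some $(k_n)$ with $k_n/h_n\to t$ imitates $R$ on $[0,1]\cap[-t,1-t]$.
\end{enumerate}
\end{definition}

\subsubsection{First steps}

\begin{lemma}\label{lemimitate}
Suppose $k_n/h_n\to t$, the intervals $I$ and $I+t$ lie in $[0,1]$, and $(k_n)$ imitates $R$ on $I$.
\begin{enumerate}
\item[(a)] If $|I|>0$ and $(k_n)$ also imitates $R'$ on $I$, then $R=R'$.
\item[(b)] $(-k_n)$ imitates $R^{-1}$ on $I+t$.
\item[(c)] If $(l_n)$ imitates $S$ on $I+t$, then $(k_n+l_n)$ imitates $SR$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eqequi} to the function $|Rx-R'x|$.

For the other parts, note first that
\begin{equation}\label{eqallf}
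\int_{D_n(I)}|f(T^{k_n}x)-f(Rx)|\,d\mu(x)\to0\qquad(f\in L^1(\mu)).
\end{equation}
This holds for continuous $f$ by uniform continuity. It extends to $L^1$ by density, because $T^{k_n}$ and $R$ preserve $\mu$.

For (b), take $f(x)=R^{-1}x$ in \eqref{eqallf}, substitute $y=T^{k_n}x$, and use \eqref{eqshift}. For (c), write
$$|T^{k_n+l_n}x-SRx|\leq|T^{l_n}(T^{k_n}x)-S(T^{k_n}x)|+|S(T^{k_n}x)-S(Rx)|.$$
The integral of the first term over $D_n(I)$ tends to zero by \eqref{eqshift} and the hypothesis on $(l_n)$. That of the second tends to zero by \eqref{eqallf} with $f(x)=Sx$.
\end{proof}

\begin{lemma}\label{lemFW}
The pair $(\mathrm{id},0)$ is a period. Moreover, let $(R,t)$ and $(S,u)$ be periods.
\begin{enumerate}
\item[(a)] $(R^{-1},-t)$ is a period.
\item[(b)] If $|t|+|u|<1$, then $RS=SR$.
\item[(c)] If $0\leq u\leq t$ and $t+u<1$, then $(RS^{-1},t-u)$ is a period.
\end{enumerate}
\end{lemma}

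\begin{proof}
The first statement is trivial, and (a) is Lemma \ref{lemimitate}(b). Let $(k_n)$ and $(l_n)$ witness the two periods.

In (b) we may assume $t,u\geq0$, by (a). Apply Lemma \ref{lemimitate}(c) in both orders. It shows that $(k_n+l_n)$ imitates both $SR$ and $RS$ on $[0,1-t-u]$. These transformations are equal by Lemma \ref{lemimitate}(a).

For (c), apply $(k_n)$ first and $(-l_n)$ second. This shows that $(k_n-l_n)$ imitates $S^{-1}R$ on $[0,1-t]$. The other order shows that it imitates $RS^{-1}$ on $[u,1-t+u]$. The two transformations agree by (b). Since $u<1-t$, the two intervals cover $[0,1-(t-u)]$.
\end{proof}

The next lemma produces periods from overlaps. Its proof selects a good diagonal by averaging. This device comes from the joining approach to King's theorems; see \cite{Ryzhikov, JRR}.

\begin{lemma}\label{lemoverlap}
Let $R\in C(T)$ and $|t|<1$. Suppose that for every $\eta>0$ the numbers
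$$\gamma_n(\eta)=\mu\bigl\{x:\ x\in|\tau_n|,\ Rx\in|\tau_n|,\ |p_n(Rx)-p_n(x)-t|<\eta\bigr\}$$
have a positive limit. Then $(R,t)$ is a period.
\end{lemma}

\begin{proof}
We write $B,h$ for $B_n,h_n$. Since $(\tau_n)$ is approximating, there are real numbers $a_i,c_i$ $(0\leq i<h)$, depending on $n$, such that
$$\delta_n=\sum_{i}\int_{T^iB}\bigl(|x-a_i|+|Rx-c_i|\bigr)\,d\mu(x)\to0.$$
For $|k|<h$, let $L_k=\{i:0\leq i<h,\ 0\leq i+k<h\}$. Put $w_k=\mu(B\cap R^{-1}T^kB)$ and
$$\Delta_k=\sum_{i\in L_k}|c_i-a_{i+k}|,\qquad \epsilon_n(k)=\sum_{i\in L_k}\int_{T^iB}|T^kx-Rx|\,d\mu(x).$$
The triangle inequality and $\mu(B)\leq1/h$ give
\begin{equation}\label{eqeps}
\epsilon_n(k)\leq\delta_n+\Delta_k/h.
\end{equation}

The sets $E_{ij}=T^iB\cap R^{-1}T^jB$, for $0\leq i,j<h$, are disjoint. As $R$ commutes with $T$, we have $\mu(E_{ij})=w_{j-i}$. Integrate the inequality $|c_i-a_j|\leq|c_i-Rx|+|Rx-a_j|$ over $E_{ij}$ and sum over $i$ and $j$. Since $E_{ij}\subseteq T^iB$ and $RE_{ij}\subseteq T^jB$, this gives
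$$\sum_kw_k\Delta_k\leq\delta_n.$$
On the other hand,
$$\gamma_n(\eta)\leq h\sum_{|k/h-t|<\eta}w_k.$$
So whenever $\gamma_n(\eta)>0$, some $k$ with $|k/h-t|<\eta$ has $\Delta_k/h\leq\delta_n/\gamma_n(\eta)$.

Now choose $k_n$ to minimize $|k/h_n-t|+\epsilon_n(k)$. By \eqref{eqeps}, the limit of the minimum is at most $\eta$ for every $\eta>0$. Hence $k_n/h_n\to t$ and $\epsilon_n(k_n)\to0$. The union of the levels indexed by $L_{k_n}$ differs from $D_n([0,1]\cap[-t,1-t])$ by a set whose measure tends to zero. Thus $(k_n)$ witnesses that $(R,t)$ is a period.
\end{proof}

\subsubsection{The key proposition}

\begin{definition}
A \emph{cluster} is a finite family $(R_i)_{i\in J}$ in $C(T)$, together with \emph{positions} $s_i\in(0,1)$, such that $(R_jR_i^{-1},s_j-s_i)$ is a period for all $i,j\in J$.
\end{definition}

\begin{proposition}\label{propcluster}
Among any $R_1,\ldots,R_N\in C(T)$ there are at least $\beta N$ that form a cluster.
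\end{proposition}

\begin{proof}
Give $\Omega=[0,1]\cup\{*\}$ the compact topology in which $*$ is isolated. Let $\mathbf P$ be the weak limit, on $\Omega^N$, of the distributions of $(p_n(R_1x),\ldots,p_n(R_Nx))$. Each marginal of $\mathbf P$ is $\beta$ times Lebesgue measure plus an atom of mass $1-\beta$ at $*$.

Fix $i$ and $j$. Restrict $\mathbf P$ to the clopen set $\{s:s_i\neq*,\ s_j\neq*\}$, and let $\nu_{ij}$ be the image of this restriction under $s\mapsto s_j-s_i$. Suppose $t\in(-1,1)$ belongs to the support of $\nu_{ij}$. For each $\eta>0$ the open set
$$\{s:s_i\neq*,\ s_j\neq*,\ |s_j-s_i-t|<\eta\}$$
has positive $\mathbf P$-measure. By weak convergence and the substitution $y=R_ix$, Lemma \ref{lemoverlap} applies to $R_jR_i^{-1}$ and $t$. So $(R_jR_i^{-1},t)$ is a period.

For $s\in\Omega^N$, let $J(s)=\{i:s_i\neq*\}$. For $\mathbf P$-almost every $s$ and all $i,j\in J(s)$, the number $s_i$ lies in $(0,1)$ and $s_j-s_i$ lies in the support of $\nu_{ij}$. Therefore $(R_i)_{i\in J(s)}$ is almost surely a cluster with positions $s_i$. The expected size of $J(s)$ is $\beta N$, and the proposition follows.
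\end{proof}

\begin{corollary}\label{corindex}
Let $H$ be a subgroup of $C(T)$. If every cluster meets at most $q$ right cosets of $H$, then $[C(T):H]\leq q/\beta$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{propcluster} to elements of distinct right cosets.
\end{proof}

\subsection{Proof of Theorem \ref{thmrank}}\label{secproofrank}

We can choose $(\tau_n)$ with $\beta$ as close to $\beta(T)$ as we like. So it suffices to find an abelian subgroup of index at most $1/\beta$. Let
$$\mathcal P=\{R:(R,t)\text{ is a period for some }t\},\qquad A_0=\{R:(R,0)\text{ is a period}\}.$$
By Lemma \ref{lemFW}, $A_0$ is an abelian subgroup that commutes with every element of $\mathcal P$. Let $p$ be the infimum of the positive $t$ that occur in periods, with $p=1$ if there are none.

\subsubsection{The case $p=0$}

We claim that any two elements $R,R'\in\mathcal P$ commute. After inverting them if necessary, we have periods $(R,t)$ and $(R',t')$ with $t,t'\geq0$. Choose a period $(S,u)$ with
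$$0<u<\min\{1-t,\ 1-t',\ 1/2\}.$$
By Lemma \ref{lemFW}(b), $S$ commutes with $R$ and $R'$. Repeated use of Lemma \ref{lemFW}(c) gives periods $(RS^{-j},t-ju)$ and $(R'S^{-j'},t'-j'u)$ whose second coordinates lie in $[0,u)$. These coordinates have sum less than $1$, so $RS^{-j}$ commutes with $R'S^{-j'}$. The claim follows.

Thus $\mathcal P$ generates an abelian group. Every cluster lies in one right coset of this group, and Corollary \ref{corindex} bounds its index by $1/\beta$.

\subsubsection{The case $p>0$}

Members of a cluster that have the same position lie in the same right coset of $A_0$. Distinct positions in a cluster differ by at least $p$. So a cluster has at most $\lceil1/p\rceil$ positions, and $A_0$ has finite index by Corollary \ref{corindex}.

\medskip
\noindent{\bf Claim:} There is an abelian subgroup $A\supseteq A_0$ such that every cluster with at least three distinct positions lies in one right coset of $A$.

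\medskip
If $p\geq1/2$, there are no such clusters and we take $A=A_0$.

Suppose $p<1/2$. At most one number in the interval $[p,\min\{2p,1/2\})$ occurs in a period. Indeed, if there were two, then by Lemma \ref{lemFW}(c) their difference would occur as well, and it would lie in $(0,p)$. So the infimum is attained, by a period $(S,p)$. Let $A$ be the group generated by $A_0$ and $S$. It is abelian.

Let $(R,t)$ be a period with $0\leq t<1-p$. Repeated use of Lemma \ref{lemFW}(c) gives a period $(RS^{-j},t-jp)$ with $0\leq t-jp<p$. By the definition of $p$ we have $t=jp$, and hence $R\in A$.

Now consider a cluster with at least three distinct positions. There are at least two gaps between consecutive positions. Each gap is at least $p$, and their sum is less than $1$. So each gap is less than $1-p$. By the previous paragraph, members at consecutive positions lie in the same right coset of $A$. This proves the claim.

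\medskip
It follows that every cluster meets at most $\max\{2,[A:A_0]\}$ right cosets of $A_0$. By Corollary \ref{corindex},
\begin{equation}\label{eqindex}
[C(T):A_0]\leq\frac{\max\{2,[A:A_0]\}}{\beta}.
\end{equation}
There are three possibilities.
\begin{enumerate}
\item If $A\neq A_0$, divide \eqref{eqindex} by $[A:A_0]$ to get $[C(T):A]\leq1/\beta$.
\item If $A=A_0$ and some $R\in\mathcal P$ lies outside $A_0$, then $A_0$ and $R$ generate an abelian group in which $A_0$ has index at least $2$. By \eqref{eqindex}, this group has index at most $1/\beta$.
\item If $\mathcal P\subseteq A_0$, then every cluster lies in one right coset of $A_0$. So $[C(T):A_0]\leq1/\beta$ by Corollary \ref{corindex}.
\end{enumerate}
Theorem \ref{thmrank} is proved. \qed

\subsection{Proof of Theorem \ref{thmmult}}

\begin{lemma}\label{lemindep}
If $T$ is ergodic, then the operators $U_R$, $R\in C(T)$, are linearly independent.
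\end{lemma}

\begin{proof}
Suppose $\sum_{i=1}^Nc_iU_{R_i}=0$ with the $R_i$ distinct. For $i\neq j$ the set $\{x:R_ix=R_jx\}$ is $T$-invariant and not conull, so it is null. Hence there is an interval $E$ with rational endpoints such that, for a set of $x$ of positive measure, $R_1x\in E$ and $R_ix\notin E$ for all $i\neq1$. Applying the relation to the indicator function of $E$ gives $c_1=0$. The other coefficients vanish in the same way.
\end{proof}

Let $m=m(T)<\infty$, and consider the standard polynomial
$$\mathrm{St}(x_1,\ldots,x_{2m})=\sum_{\sigma}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2m)},$$
where $\sigma$ runs over all permutations. The Amitsur--Levitzki theorem \cite{AL} says that $\mathrm{St}$ vanishes identically on $M_j(\C)$ for $j\leq m$. By the spectral theorem, the commutant of $U_T$ has the form $\bigoplus_{j\leq m}L^\infty(\sigma_j;M_j(\C))$, so $\mathrm{St}$ vanishes on it. By Lemma \ref{lemindep}, the map $R\mapsto U_{R^{-1}}$ embeds the group algebra $\C[C(T)]$ in this commutant. Thus $\mathrm{St}$ vanishes on $\C[C(T)]$.

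Let $\Lambda$ be a subgroup of $C(T)$ and $\pi$ an irreducible unitary representation of $\Lambda$ on $H$. The span of $\pi(\Lambda)$ is weakly dense in $B(H)$. Since $\mathrm{St}$ is linear and weakly continuous in each variable separately, it vanishes on $B(H)$. If $\dim H>m$, this is contradicted by the matrix units
$$\mathrm{St}(e_{11},e_{12},e_{22},e_{23},\ldots,e_{mm},e_{m,m+1})=e_{1,m+1}.$$
So $d(\Lambda)\leq m$.

Finally, Isaacs and Passman \cite{IsaacsPassman} proved that if the complex group algebra of a group satisfies the standard identity of degree $2m$, then the group has an abelian subgroup whose index is bounded in terms of $m$. We apply this to $C(T)$. \qed

\section{Realizing groups in centralizers}\label{secrealize}

\subsection{An action of small rank}

\begin{proposition}\label{propinduced}
If $\Lambda$ is countable and $a(\Lambda)=r<\infty$, then $\Z\times\Lambda$ has a free ergodic action with $\rk(T)\leq r$.
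\end{proposition}

\begin{proof}
Let $A$ be an abelian subgroup of index $r$. Using countably many characters, identify $A$ with a subgroup of $Y=\T^\N$. Choose $\alpha\in Y$ so that its powers are dense and $\alpha^k\notin A$ for $k\neq0$. Almost every $\alpha$ has these properties. Rotation by $\alpha$ is ergodic and has discrete spectrum, so it has rank one by a theorem of del Junco \cite{delJunco}.

Take the quotient of $\Lambda\times Y$ by the identifications $(\lambda a,y)\sim(\lambda,ay)$ for $a\in A$. It consists of $r$ copies of $Y$, and we give each copy weight $1/r$. Let $(k,g)\in\Z\times\Lambda$ act by $[\lambda,y]\mapsto[g\lambda,\alpha^ky]$. Then $T$ acts on each copy by the rotation, so $\rk(T)\leq r$. The action is ergodic because $\Lambda$ permutes the copies transitively. If $(k,g)$ fixes $[\lambda,y]$, then $a=\lambda^{-1}g\lambda$ lies in $A$ and $a\alpha^k=1$. This forces $k=0$ and $g=1$, so the action is free.
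\end{proof}

Here $T$ itself is not ergodic when $r>1$. Proposition \ref{propbaire} will supply ergodicity.

\subsection{Compact extensions of small multiplicity}

Throughout this subsection, $K$ is a compact metrizable group, and its representations are continuous and unitary.

\subsubsection{The setup}

Let $Y=\T^\N$. Fix $\alpha=(e^{2\pi i\theta_j})_{j\geq1}\in Y$, where $1,\theta_1,\theta_2,\ldots$ are rationally independent and $\theta_j\to0$. A measurable map $\varphi:Y\to K$ defines the $K$-extension
$$T_\varphi(y,k)=(\alpha y,\varphi(y)k).$$
For a representation $\rho$ on a finite-dimensional space $V$, define a unitary operator on $L^2(Y;V)$ by
$$(U_{\varphi,\rho}F)(y)=\rho(\varphi(y))^{-1}F(\alpha y).$$
For each $v\in V$, the map sending $F$ to the function $\langle F(y),\rho(k)v\rangle$ intertwines $U_{\varphi,\rho}$ with $U_{T_\varphi}$. The Peter--Weyl theorem therefore gives
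\begin{equation}\label{eqPW}
U_{T_\varphi}\cong\bigoplus_{\pi\in\widehat K}(U_{\varphi,\pi})^{\oplus\dim\pi}.
\end{equation}

Call $\rho$ \emph{multiplicity-free} if it is a finite sum of pairwise inequivalent irreducible representations. We want a single $\varphi$ such that $U_{\varphi,\rho}$ has simple spectrum for every such $\rho$. The main step is to find $K$-valued functions whose Fourier coefficients, taken in $\rho$, are close to operators of rank one.

\subsubsection{Products of spectral projections}

Fix a multiplicity-free $\rho$ on $V$. For $g\in K$, let $\mathcal E(g)$ be the set of orthogonal projections onto the eigenspaces of $\rho(g)$. Given $g_1,\ldots,g_N\in K$ and $\chi=(P_1,\ldots,P_N)\in\prod_j\mathcal E(g_j)$, put $M_\chi=P_N\cdots P_1$.

The following lemma is a form of the purification of quantum trajectories, discovered by Maassen and K\"ummerer \cite{MK}. The use of exterior squares follows \cite{BFPP}.

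\begin{lemma}\label{lempure}
For every $\epsilon>0$ there are $g_1,\ldots,g_N\in K$ and unit vectors $u_\chi\in V$ such that
$$\sum_\chi\dist(M_\chi v,\C u_\chi)^2\leq\epsilon^2\|v\|^2\qquad(v\in V).$$
\end{lemma}

\begin{proof}
We may assume $\dim V\geq2$. Write $V=\bigoplus V_i$ as a sum of irreducibles. As these are inequivalent, $\rho(K)$ spans the algebra $\bigoplus\End(V_i)$. Choose a finite set $G\subseteq K$ such that $\rho(G)$ already spans it.

Let $D$ be a two-dimensional subspace of $V$ with orthonormal basis $v,w$. For an operator $P$, let $P_D$ be its compression to $D$. For $g\in G$,
$$\sum_{P\in\mathcal E(g)}\|Pv\wedge Pw\|=\sum_{P\in\mathcal E(g)}\sqrt{\det P_D}\leq\sum_{P\in\mathcal E(g)}\tfrac12\tr P_D=1.$$
Equality holds only if each $P_D$ is scalar. If equality held for every $g\in G$, then every element of $\bigoplus\End(V_i)$ would have scalar compression to $D$. But this algebra contains rank-one projections that sum to the identity. One of them has a nonzero compression, which has rank one and so is not scalar.

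By compactness of the set of two-dimensional subspaces, there is $\kappa<1$ such that
$$\frac1{|G|}\sum_{g\in G}\ \sum_{P\in\mathcal E(g)}\|Pv\wedge Pw\|\leq\kappa\,\|v\wedge w\|\qquad(v,w\in V).$$
Iterating, the average of $\sum_\chi\|M_\chi v\wedge M_\chi w\|$ over $(g_1,\ldots,g_N)\in G^N$ is at most $\kappa^N\|v\wedge w\|$. Let $(e_i)$ be an orthonormal basis of $V$. For large $N$ we can thus choose $g_1,\ldots,g_N$ with
$$\sum_\chi\sum_{i<j}\|M_\chi e_i\wedge M_\chi e_j\|\leq\epsilon^2.$$

For each $\chi$, choose $j$ so that $\|M_\chi e_j\|$ is as large as possible. Let $u_\chi$ be a unit vector with $M_\chi e_j\in\C u_\chi$. Then for every $i$,
$$\dist(M_\chi e_i,\C u_\chi)^2\leq\dist(M_\chi e_i,\C u_\chi)\,\|M_\chi e_j\|=\|M_\chi e_i\wedge M_\chi e_j\|.$$
Hence $\sum_\chi\sum_i\dist(M_\chi e_i,\C u_\chi)^2\leq\epsilon^2$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

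\begin{lemma}\label{lemfourier}
For every $\epsilon>0$ there are $Q\geq1$, a Borel map $\Psi:\T^Q\to K$, and unit vectors $u_\xi\in V$ $(\xi\in\Z^Q)$ such that the Fourier coefficients $C_\xi$ of $\rho\circ\Psi$ satisfy
$$\sum_{\xi\in\Z^Q}\dist(C_\xi v,\C u_\xi)^2\leq\epsilon^2\|v\|^2\qquad(v\in V).$$
\end{lemma}

\begin{proof}
First consider one element $g\in K$. Write $\rho(g)=\sum_{i=1}^q\lambda_iP_i$ with distinct eigenvalues $\lambda_i$. Let $M$ be the closed subgroup of $\T^q$ generated by $\lambda=(\lambda_1,\ldots,\lambda_q)$. For each $w\in M$, the operator $\sum_iw_iP_i$ belongs to $\rho(K)$.

Let $s$ be a Borel section of $\T^q\to\T^q/M$, and write
$$z\,s(zM)^{-1}=(f_1(z),\ldots,f_q(z))\in M.$$
Then $|f_i|=1$ and $f_i(\lambda z)=\lambda_if_i(z)$. So the Fourier transform of $f_i$ is supported on $\{\xi\in\Z^q:\lambda^\xi=\lambda_i\}$. These sets are disjoint for different $i$. A Borel section of $K\to\rho(K)$ gives a Borel map $\psi_g:\T^q\to K$ with $\rho(\psi_g(z))=\sum_if_i(z)P_i$.

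Now take $g_1,\ldots,g_N$ from Lemma \ref{lempure}. Using a separate block of variables for each $g_j$, define
$$\Psi(z^{(1)},\ldots,z^{(N)})=\psi_{g_N}(z^{(N)})\cdots\psi_{g_1}(z^{(1)}).$$
Then $\rho\circ\Psi=\sum_\chi f_\chi M_\chi$, where the functions $f_\chi$ have modulus one and pairwise disjoint Fourier supports. If $\widehat{f_\chi}(\xi)\neq0$, then $C_\xi=\widehat{f_\chi}(\xi)M_\chi$, and we put $u_\xi=u_\chi$. For all other $\xi$ we have $C_\xi=0$, and $u_\xi$ is arbitrary. By Parseval's identity, the sum to be estimated equals the sum in Lemma \ref{lempure}.
\end{proof}

\subsubsection{The key proposition}

We now use approximation by conjugation, in the manner of Anosov and Katok \cite{AK}.

\begin{proposition}\label{propsimple}
There is a measurable $\varphi:Y\to K$ such that $U_{\varphi,\rho}$ has simple spectrum for every multiplicity-free $\rho$.
\end{proposition}

\begin{proof}
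Let $d_K$ be a compatible bi-invariant metric on $K$. The measurable maps $Y\to K$ form a complete metric space under $\int d_K(\varphi(y),\varphi'(y))\,dy$. For $b:Y\to K$, put $\partial b(y)=b(\alpha y)^{-1}b(y)$. Let $\Phi$ be the closure of the set of all $\partial b$ with $b$ measurable and depending on finitely many coordinates.

Fix a multiplicity-free $\rho$ on $V$, unit vectors $F_1,\ldots,F_l\in L^2(Y;V)$, and $\epsilon>0$. Let $\mathcal O$ be the set of $\varphi\in\Phi$ for which some cyclic subspace of $U_{\varphi,\rho}$ is at distance less than $2\epsilon$ from every $F_i$. The map $\varphi\mapsto U_{\varphi,\rho}$ is strongly continuous, so $\mathcal O$ is open. There are only countably many $\rho$ up to equivalence. By Lemma \ref{lemcyclic} and the Baire category theorem, it suffices to prove that $\mathcal O$ is dense in $\Phi$.

Let $U_0$ be the operator $(U_0F)(y)=F(\alpha y)$. For every $b$, multiplication by $\rho\circ b$ is a unitary operator that carries $U_{\partial b,\rho}$ to $U_0$.

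Let $b$ depend on finitely many coordinates. Choose $L$ and $V$-valued trigonometric polynomials $G_i$ in the first $L$ coordinates such that
$$\|G_i\|\leq1\qquad\text{and}\qquad\|(\rho\circ b)F_i-G_i\|<\epsilon.$$
Take $Q$, $\Psi$ and $u_\xi$ from Lemma \ref{lemfourier}. For $J\geq L$, define
$$\Psi_J(y)=\Psi(y_{J+1},\ldots,y_{J+Q}),\qquad b_J(y)=\Psi_J(y)b(y).$$
By bi-invariance, the distance from $\partial b_J$ to $\partial b$ is $\int d_K(\Psi_J(\alpha y),\Psi_J(y))\,dy$. This tends to zero as $J\to\infty$, because $\theta_j\to0$ and translation of the fixed function $\Psi$ is continuous in measure. It remains to show that $\partial b_J\in\mathcal O$.

For $\eta\in\Z^L$ and $\xi\in\Z^Q$, let $e_{\eta,\xi}$ be the character of $Y$ with exponents $\eta$ in the first $L$ coordinates, $\xi$ in the coordinates $J+1,\ldots,J+Q$, and zero elsewhere. The functions $e_{\eta,\xi}u_\xi$ are eigenvectors of $U_0$. Their eigenvalues are distinct by the choice of $\alpha$. So their closed span $W$ is a cyclic subspace of $U_0$.

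The coefficient of $(\rho\circ\Psi_J)G_i$ at $e_{\eta,\xi}$ is $C_\xi\widehat{G_i}(\eta)$, and all its other Fourier coefficients vanish. Therefore
$$\dist\bigl((\rho\circ\Psi_J)G_i,W\bigr)^2=\sum_\eta\sum_\xi\dist\bigl(C_\xi\widehat{G_i}(\eta),\C u_\xi\bigr)^2\leq\epsilon^2\|G_i\|^2\leq\epsilon^2.$$
It follows that $\dist((\rho\circ b_J)F_i,W)<2\epsilon$ for each $i$. Thus the cyclic subspace $(\rho\circ b_J)^{-1}W$ witnesses that $\partial b_J\in\mathcal O$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmcompact}}

Take $\varphi$ from Proposition \ref{propsimple}. Each $U_{\varphi,\pi}$ with $\pi\in\widehat K$ has simple spectrum. So does the sum of any two distinct ones, and hence their maximal spectral types are mutually singular. By \eqref{eqPW}, the essential multiplicities of $T_\varphi$ are exactly the numbers $\dim\pi$.

For the trivial representation, $U_{\varphi,\pi}$ is the Koopman operator of the ergodic rotation by $\alpha$, so it has $1$ as a simple eigenvalue. By mutual singularity, no other $U_{\varphi,\pi}$ has $1$ as an eigenvalue. Thus $T_\varphi$ is ergodic. \qed

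\begin{corollary}\label{corMAP}
Let $\Lambda$ be a countable group whose finite-dimensional unitary representations separate points. Then $\Z\times\Lambda$ has a free action in which $T$ is ergodic, the multiplicity function of $T$ is finite almost everywhere, and $m(T)\leq d(\Lambda)$.
\end{corollary}

\begin{proof}
Embed $\Lambda$ in a countable product of finite-dimensional unitary groups, and let $K$ be its closure. Since $\Lambda$ is dense, every irreducible representation of $K$ stays irreducible on $\Lambda$. So these representations have dimension at most $d(\Lambda)$. Let $T=T_\varphi$ be given by Theorem \ref{thmcompact}, and let $\lambda\in\Lambda$ act by $(y,k)\mapsto(y,k\lambda^{-1})$. These maps commute with $T$. The resulting action is free, because nonzero powers of $T$ move $y$ and nontrivial elements of $\Lambda$ move $k$.
\end{proof}

By the Gelfand--Raikov theorem, the irreducible unitary representations of a discrete group separate its points. So the corollary applies whenever $d(\Lambda)<\infty$.

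\subsection{Proofs of Theorems \ref{thmgeneric} and \ref{thmclass}}

\begin{proof}[Proof of Theorem \ref{thmgeneric}]
A virtually abelian group is amenable. By Propositions \ref{propbaire} and \ref{propinduced}, a generic action is faithful, has $T$ weakly mixing, and satisfies $\rk(T)\leq a(\Lambda)$. For such an action $\Lambda$ embeds in $C(T)$. Theorem \ref{thmrank} gives
$$a(\Lambda)\leq a(C(T))\leq1/\beta(T)\leq\rk(T)\leq a(\Lambda),$$
so all these numbers are equal.

By Theorem \ref{thmmult} and \cite{Chacon}, we have $d(\Lambda)\leq m(T)\leq\rk(T)<\infty$. Corollary \ref{corMAP} and Proposition \ref{propbaire} now show that a generic action also satisfies $m(T)\leq d(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclass}]
In (a), the condition is necessary by Theorem \ref{thmrank}. If it holds, a generic action of $\Z\times\Lambda$ is faithful, and Theorem \ref{thmgeneric} gives a weakly mixing example.

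In (b), the condition is necessary by Theorem \ref{thmmult}. Suppose $d(\Lambda)\leq n$. Corollary \ref{corMAP} embeds $\Lambda$ in the centralizer of an ergodic transformation of multiplicity at most $n$. Then $\Lambda$ is virtually abelian by Theorem \ref{thmmult}, and Theorem \ref{thmgeneric} gives a weakly mixing example.

In (c), the condition is sufficient by Corollary \ref{corMAP}. Conversely, suppose $\Lambda\subseteq C(T)$ and the multiplicity function of $T$ is finite almost everywhere. Then $U_T$ is multiplication by $z$ on a direct integral of finite-dimensional spaces $H_z$. Each $U_{\lambda^{-1}}$ commutes with $U_T$, so it acts by a unitary operator on almost every fiber. As $\Lambda$ is countable, these operators form a representation of $\Lambda$ on $H_z$ for almost every $z$. If $\lambda\neq1$, then $U_{\lambda^{-1}}$ is not the identity, so $\lambda$ acts nontrivially on a set of fibers of positive measure. These representations therefore separate the points of $\Lambda$.
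\end{proof}

\end{document}
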